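\documentclass[aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Bound or only localized? Zero-energy ground states in oscillating potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a ground state of zero energy is normalizable. Our guide is the particle in an expanding box. For every nonnegative Hamiltonian that obeys a Hardy inequality at infinity, zero is an eigenvalue if and only if the lowest level $\lambda(R)$ in a box of radius $R$ satisfies $\int^\infty R\,\lambda(R)\,dR<\infty$. For a large class of anisotropic and oscillating tails we find the exact asymptotic form of the ground state, which makes the test explicit. In accordion potentials the outcome can hinge on the fourth order in the depth of the wiggles, or on their orientation. Wiggles that average to zero never produce a normalizable zero-energy ground state in two, three or four dimensions.
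\end{abstract}

\maketitle

\section*{1. The expanding box: a guide to the threshold}

In the 1930s the scattering of slow neutrons by protons revealed a state of the two particles very close to zero energy. The cross section could not tell whether this state was bound, and Schwinger and Teller turned to the two forms of molecular hydrogen for a way to decide \cite{st}. Exactly at zero energy the question is more delicate still. No energy gap forces the wave function to decay, and the far tail of the potential determines whether it can be normalized.

Cirone, Metikas and Schleich \cite{cms} met this situation in the {\em accordion potential}, a train of wiggles of zero mean and finite length. By analogy with the upside-down pendulum they replaced wiggles of amplitude $\mu$ by the well $-\mu^2/2$, both in units of the recoil energy. They argued that in three dimensions this well can be tuned to hold a ground state of zero energy. The state falls off as $1/r$, so it is localized but not normalizable. Can other wiggles do better, and how do we tell?

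Two lines of research have since approached this question. The first has made the effective well rigorous in one dimension \cite{bg,dvw,dr}, refined it and carried it to higher dimensions \cite{drouot}. Raikov \cite{raikov} and Read \cite{read} have used it to count the levels of slowly decaying and of chirped wiggles. These works concern negative energies and scattering.

The second line addresses zero energy itself. After results in three dimensions \cite{by,gg}, Hundertmark, Jex and Lange \cite{hjl} showed that the dividing line in $d$ dimensions is the tail $d(4-d)/(4r^2)$, corrected by iterated logarithms. A potential below this line has no normalizable zero-energy ground state, and a critical potential slightly above it has one. Jex \cite{jex} has recently extended both statements to the moments of the position. These conditions are pointwise, however. They say nothing about a potential that keeps crossing the line, as an accordion with an infinite tail does.

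In the present article we replace the two one-sided conditions by a single condition that is necessary and sufficient. Our theme is a particle in a box whose wall recedes. A side theme is the Born--Oppenheimer picture, with the logarithm of the radius as the slow coordinate.

In Sec.~2 we state the box test. In Sec.~3 we find the tail of the ground state, and in Sec.~4 we apply the result to accordion potentials. Section~5 shows that the decay $1/r$ of Ref.~\cite{cms} is the best that wiggles alone can achieve. Section~6 lists what remains open. The main text gives the statements and their meaning, and the Appendix contains the proofs.

\section*{2. The box test}

We set $\hbar^2/2M=1$ and consider $H=-\Delta+V$ on $\mathbb R^d$, where $V$ is real and locally bounded. Its energy is $Q[\varphi]=\int(|\nabla\varphi|^2+V\varphi^2)\,dx$. If $Q\ge0$ on functions of compact support, we write $H\geq0$ and take $H$ to be the Friedrichs extension. The equation $H\psi=0$ then has a positive solution $\psi$.

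The potential is {\em critical} if $H\ge0$ but every additional well, however shallow, produces a negative energy. In that case $\psi$ is unique up to a factor and we call it the zero-energy ground state. Zero is an eigenvalue of $H$ exactly when $\psi$ is square integrable.

We say that $V$ has a {\em Hardy gap} if there are $\gamma>0$ and $R_0$ such that
\begin{equation}
Q[\varphi]\ge\gamma\int\frac{\varphi^2}{r^2}\,dx
\label{gap}
\end{equation}
for all $\varphi$ with compact support in $r>R_0$. This condition requires neither symmetry nor decay of $V$. By Hardy's inequality it holds for every potential above the dividing line of Ref.~\cite{hjl}. It also holds for all the tails treated in Secs.~3 and 4.

Now enclose the particle in a hard sphere of radius $R$. Let $\lambda(R)$ be its lowest level, and let $M(R)=\int_{r<R}\psi^2dx$.

\medskip
\noindent{\bf Theorem 1.} {\em Let $d\ge1$, let $H\ge0$, and let $V$ have a Hardy gap. There is $c>0$ such that for all $R\ge1$
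\begin{equation}
R^2\lambda(R)\ge c\left[1-\frac{M(R)}{M(2R)}\right],\qquad
R^2\lambda(2R)\le\frac{M(2R)}{M(R)}-1 .
\label{two}
\end{equation}
Zero is an eigenvalue of $H$ if and only if
\begin{equation}
\int_1^\infty R\,\lambda(R)\,dR<\infty .
\label{box}
\end{equation}
More generally, for $s\ge0$ the moment $\int r^s\psi^2dx$ is finite if and only if $\int_1^\infty R^{1+s}\lambda(R)\,dR$ is finite.}
\medskip

For a free particle $R\sqrt\lambda$ is proportional to the action, which does not change when the wall recedes slowly. A bound particle leaves the wall behind and this quantity tends to zero. The theorem says how fast it must do so: its square has to be summable over successive doublings of the box. For the accordion of Ref.~\cite{cms} we have $M(R)\propto R$ at large $R$. Hence $R^2\lambda$ stays between two positive constants, and the test fails by a logarithm.

The second inequality in (\ref{two}) is a cutoff estimate familiar from geometry \cite{cy,ccx} and needs no gap. The content of the theorem lies in the first inequality, which lets us infer the size of $\psi$ from the levels. It shows, for example, that trial functions which make the integral (\ref{box}) converge prove the existence of the bound state. Without the gap this inference is false, as an example in Appendix~A shows.

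The theorem applies to any tail with a gap, since every such tail can be made critical by changing the potential in a bounded region. We first add a barrier that makes $H\ge0$. Then we add a finite accordion and turn up its amplitude as far as $H\ge0$ allows (Appendix~A). In the examples below we therefore specify only the tail and take this tuning as done.

\section*{3. Born--Oppenheimer on the sphere}

We next want to read the answer directly from the potential. Let $d\ge2$ and put $t=\ln r$, $\omega=x/r$ and $\nu=(d-2)/2$. We write $\Delta_S$ and $\nabla_S$ for the Laplacian and the gradient on the unit sphere $S$, and $\|\cdot\|$ for the norm of $L^2(S)$.

Two averages are needed. The first removes the micro-motion through a factor $e^\Phi$ in the wave function, a device that goes back to Combescure and Ginibre \cite{cg} and is also used in Refs.~\cite{raikov,read}. The second removes the angles. We call the tail of $V$ {\em adiabatic} if for large $r$ there is a $C^2$ function $\Phi=O(r^{-\alpha})$, $\alpha>0$, such that
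\begin{equation}
\nu^2+r^2\left(V-\Delta\Phi-|\nabla\Phi|^2\right)=P_0(t,\omega)+\partial_tF(t,\omega),
\label{split}
\end{equation}
where
\begin{itemize}
\item[(i)] $P_0$ and $F$ are bounded, and Lipschitz in $t$ uniformly in $\omega$;
\item[(ii)] $\delta(t)\equiv\|\partial_tP_0\|+\|F\|$ is square integrable at infinity;
\item[(iii)] the lowest eigenvalue $\kappa^2(t)$ of $-\Delta_S+P_0(t,\cdot)$ satisfies $\kappa(t)\ge\kappa_0>0$.
\end{itemize}
Let $Y(t,\omega)>0$ be the corresponding eigenfunction, with $\|Y\|=1$. The slow part $P_0$ need not be small or isotropic, and it need not approach a limit. No bound is placed on the derivatives of $\Phi$, so $V$ itself may be unbounded.

\medskip
\noindent{\bf Theorem 2.} {\em A potential with an adiabatic tail has a Hardy gap. If it is critical, there is $A>0$ such that, as $r\to\infty$ and uniformly in $\omega$,
\begin{equation}
\psi=\left[A+o(1)\right]\frac{Y(t,\omega)}{r^{\nu}\sqrt{\kappa(t)}}\,
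\exp\left(-\int^t\kappa(t')\,dt'\right).
\label{wkb}
\end{equation}
Hence $\int r^s\psi^2dx$ is finite if and only if}
\begin{equation}
\int^\infty\exp\left[(2+s)\,t-2\int^t\kappa(t')\,dt'\right]dt<\infty .
\label{crit}
\end{equation}

Thus the Born--Oppenheimer and WKB approximations become exact at large distances. The case $s=0$ decides whether the state is bound, and the borderline is $\kappa=1$.

Formulas of this type are classical for ordinary differential equations \cite{hw}. For partial differential equations they are known when the coefficients stabilize at infinity or stay close to a fixed operator \cite{mp,km,fft}. Our proof needs neither assumption. It shows that the quadratic mean of $\psi$ over a sphere decays at least as fast as (\ref{wkb}), and the geometric mean at most as fast, up to small errors. Since the geometric mean is the smaller of the two, both are trapped.

As a first application, consider the neighborhood of the dividing line,
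\begin{equation}
V=\frac{d(4-d)}{4r^2}+\frac{q(t,\omega)}{r^2},\qquad q\ \text{bounded},\qquad\int^\infty\|q\|^2dt<\infty .
\label{near}
\end{equation}
With $\bar q$ the mean of $q$ over the sphere, the ground state is normalizable if and only if
\begin{equation}
\int^\infty\exp\left(-\int^t\bar q(t')\,dt'\right)dt<\infty .
\label{qcrit}
\end{equation}
The choices $\bar q=1/t+1/(t\ln t)+\dots$ give the whole scale of iterated logarithms of Ref.~\cite{hjl}. Equation (\ref{qcrit}) also decides all the cases of (\ref{near}) that lie between the two conditions of that paper or cross them.

Stronger anisotropy does matter. In three dimensions take
\[
r^2V=\frac34+\frac{a}{\ln r}+\frac{b\cos\vartheta}{\sqrt{\ln r}},
\]
with $\vartheta$ the polar angle. The second-order Stark shift of the rotor gives $\kappa^2=1+(a-b^2/6)/t+O(t^{-2})$. The state is therefore bound exactly when $a>1+b^2/6$.

The exponent two in (ii) is optimal. Appendix~B gives an example in which $\delta^p$ is integrable for every $p>2$ and (\ref{crit}) gives the wrong answer.

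\section*{4. The accordion beyond second order}

We now consider wiggles on a background $U$,
\begin{equation}
V=U(x)+k^2(x)\,\mu(x)\,\Gamma(\theta(x)).
\label{acc}
\end{equation}
The profile $\Gamma$ is smooth and $2\pi$-periodic in each of the phases $\theta=(\theta_1,\dots,\theta_J)$. We assume $\nabla\theta_i\cdot\nabla\theta_j=k^2g_{ij}$ with a constant positive definite matrix $g$. For a single phase this merely defines the local wave number $k=|\nabla\theta|$.

We write $f\in{\cal S}^a$ if $f$ is smooth for large $r$ and its derivatives of order $n$ are $O(r^{a-n})$ for every $n\ge0$. Our hypotheses are
\begin{equation}
\mu\in{\cal S}^{-\alpha},\qquad\theta_j\in{\cal S}^{\beta},\qquad k\ge c\,r^{\beta-1},\qquad\alpha,\beta>0 .
\label{symb}
\end{equation}
They cover plane waves, lattices, spherical waves and chirps, with an envelope that decays like an arbitrarily small power.

Freeze the envelope. Let $\eta(\mu)$ be the lowest periodic eigenvalue of $L_\mu=-\sum g_{ij}\partial_i\partial_j+\mu\Gamma$, where $\partial_j=\partial/\partial\theta_j$. Let $\phi(\mu,\theta)>0$ be its eigenfunction, normalized by $\overline{\phi^2}=1$. Here the bar is the mean over a cell. Define
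\begin{equation}
V_{\rm eff}=U+k^2\eta(\mu)+\sum_jB_j(\mu)\,\nabla\theta_j\cdot\nabla\mu,\qquad
B_j=2\,\overline{\partial_\mu\phi\,\partial_j\phi}.
\label{veff}
\end{equation}

\medskip
\noindent{\bf Theorem 3.} {\em Under the hypotheses (\ref{symb}) there is a smooth $\Phi=O(r^{-\alpha})$ with
\[
V-\Delta\Phi-|\nabla\Phi|^2=V_{\rm eff}+O(r^{-2-\alpha}).
\]
If $\nu^2+r^2V_{\rm eff}=P_0+\partial_tF$ with properties (i)--(iii), then $V$ has an adiabatic tail, and (\ref{wkb}) and (\ref{crit}) hold with the $\kappa$ and $Y$ of this $P_0$.}
\medskip

Equation (\ref{veff}) comes from a two-scale expansion of the usual kind \cite{blp}. What matters here is that the remainder lies below the scale $r^{-2}$ for every $\alpha>0$, so that no further term can change the verdict.

For a cosine, $B=0$ by parity, and $\eta$ is the lowest characteristic curve of the Mathieu equation \cite{as},
\[
\eta(\mu)=-\tfrac12\mu^2+\tfrac7{32}\mu^4+O(\mu^6).
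\]
This curve is the lower stability boundary of the upside-down pendulum. Its first term is the well of Ref.~\cite{cms}. Three examples show what each part of (\ref{veff}) does.

We start with the pure accordions $V=b\,r^{\beta-2}\cos r^\beta$ and, for $\beta=1$, $V=b\,r^{-1}\cos z$. Here $\kappa^2=\nu^2-b^2/(2\beta^2)$. The value $\kappa=0$ is the threshold for infinitely many levels found in Refs.~\cite{raikov,read}. Below this threshold Theorem~2 gives $\psi\simeq A\,r^{-\nu-\kappa}$, so the state is bound exactly when $b^2<\beta^2d(d-4)/2$.

Next we let wiggles compete with a Coulomb barrier in three dimensions,
\begin{equation}
V=\frac{b^2}{2r}+\frac{b\cos z}{\sqrt r}.
\end{equation}
In second order the two terms cancel, which suggests $\psi\propto1/r$ for all $b$. In fact $V_{\rm eff}=7b^4/(32r^2)+O(r^{-3})$, and
\begin{equation}
\psi\simeq A\,r^{-1/2-\kappa},\qquad\kappa^2=\frac14+\frac{7b^4}{32}.
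\end{equation}
The zero-energy ground state is a true bound state if and only if $b^4>24/7$.

Finally, the last term of (\ref{veff}) distinguishes a ratchet from its mirror image. The profiles $\Gamma_\pm=\cos\theta\pm\sin2\theta$ have the same $\eta$, but $B_\pm=\pm\frac9{16}\mu^2+O(\mu^3)$. In three dimensions the tails
\begin{equation}
V_\pm=\frac3{4r^2}-\eta(r^{-1/3})+r^{-1/3}\,\Gamma_\pm(r)
\end{equation}
thus have the same local band bottom at every radius. Yet $\kappa^2=1\mp3/16$. The ground state of $V_-$ is bound, and that of $V_+$ is only localized.

\section*{5. What wiggles alone cannot do}

In the last two examples a repulsive background took part in the binding. The next result shows that this is unavoidable. It also extends the criterion (\ref{crit}) to potentials that have no adiabatic structure themselves.

Let $\tilde V$ have an adiabatic tail, and let $\tilde\psi$ be a positive solution for large $r$ with the asymptotic form (\ref{wkb}). Appendix~B shows that one exists.

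\medskip
\noindent{\bf Theorem 4.} {\em Let $V$ be any locally bounded potential with $H\ge0$.

(a) If $V$ is critical and $V\ge\tilde V$ for large $r$, then $\psi\le C\tilde\psi$ for large $r$.

(b) If $\rho*V\le\tilde V$ for large $r$, where $\rho$ is a probability measure of compact support, then $(\rho*\psi^2)^{1/2}\ge c\,\tilde\psi$ for large $r$. In particular, $\int r^s\psi^2dx=\infty$ whenever the integral (\ref{crit}) of $\tilde V$ diverges.}
\medskip

Part (a), and part (b) without averaging, apply Agmon's comparison principle \cite{agmon} to the tails of Theorem~2. For locally bounded potentials and $d\ge2$ they contain the existence and absence theorems of Refs.~\cite{hjl,jex}. The averaging in (b) adapts the logarithmic spherical mean used by Lieb \cite{lieb}.

Suppose that the wiggles average to zero in the sense that $\rho*V=O(r^{-3})$ for some $\rho$. Choosing $\tilde V=d(4-d)/(4r^2)+Cr^{-3}$ shows that there is no normalizable zero-energy ground state for $d=2,3,4$. For $d=3$ the choice $\tilde V=Cr^{-3}$ gives more,
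\[
(\rho*\psi^2)^{1/2}\ge c/r .
\]
The decay found in Ref.~\cite{cms} is therefore optimal.

The amplitude of the wiggles is irrelevant here. The hypothesis holds for $V=\mu(x)\cos kz$ as soon as $\partial_z^n\mu=O(r^{-3})$ for some $n$. In three dimensions it holds for $V=\mu(r)\cos kr$ as soon as $\partial_r^n(r\mu)=O(r^{-2})$ for some $n$ (Appendix~D).

\section*{6. Deep lattices, excited states and the closing gap}

We began with a state that is localized but not bound. The expanding box has told us when such a state can be normalized, and the motion on the sphere has supplied its shape. Three situations lie outside our results.

Theorem~3 requires an envelope that tends to zero. In a lattice of constant depth the effective mass differs from the free one and has to enter (\ref{veff}). The box test still applies there whenever the Hardy gap holds.

Our proofs use a wave function without nodes. Excited states and fermions can have several zero-energy solutions at once, and the lowest level in the box need not follow any single one of them.

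Lastly, (\ref{wkb}) does not cover $\kappa\to0$, where the Hardy gap closes. This is the regime of the quantum anti-centrifugal potential in two dimensions \cite{cms}. Theorem~4 excludes normalizable ground states there, but it does not give their form.

\section*{Appendix}

All functions are real. The letters $c$ and $C$ denote positive constants that may change from line to line. Since $V$ is locally bounded, solutions of $H\psi=0$ lie in $W^{2,p}_{\rm loc}$ for all finite $p$.

\subsection*{A. Proof of the box test}

We use two standard facts \cite{murata,pt}.

{\em Fact 1.} We have $H\ge0$ if and only if $H\psi=0$ has a positive solution on $\mathbb R^d$. Then, for compactly supported $f\in H^1$,
\[
Q[\psi f]={\cal E}(f)\equiv\int\psi^2|\nabla f|^2dx .
\]

{\em Fact 2.} If $H\ge0$ is not critical, then ${\cal E}(f)\ge c_K\int_Kf^2$ with $c_K>0$ for every ball $K$. If it is critical, there are compactly supported $f_n\to1$ in $L^2_{\rm loc}$ with ${\cal E}(f_n)\to0$, and every positive supersolution is a multiple of $\psi$.

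Let $\chi_R$ equal one for $r\le R$, vanish for $r\ge2R$, and be linear in $r$ in between. Then
\begin{equation}
{\cal E}(\chi_R)\le R^{-2}\left[M(2R)-M(R)\right].
\label{cut}
\end{equation}
If $\psi\in L^2$, then $\chi_R\psi\to\psi$ in $L^2$ with energy tending to zero, so $\psi\in\ker H$. Conversely, an element of $\ker H$ is an $L^2$ limit of functions $\psi f_n$ with ${\cal E}(f_n)\to0$, and is thus a multiple of $\psi$. Hence zero is an eigenvalue exactly when $\psi\in L^2$. The trial function $\chi_R\psi$ and (\ref{cut}) also give the second inequality in (\ref{two}).

For the first inequality we need a weighted version of the Poincar\'e-type inequality of Ref.~\cite{pt}. We claim that for each compactly supported $f\in H^1$ there is a number $a$ with
\begin{equation}
\int\frac{\psi^2(f-a)^2}{1+r^2}\,dx\le C\,{\cal E}(f),
\label{poin}
\end{equation}
where $C$ does not depend on $f$.

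Let $K$ be the ball $r<2R_0+2$. Apply (\ref{gap}) to $\psi(1-\chi_{R_0+1})f$, and use that $\psi$ lies between positive constants on $K$. This gives
\begin{equation}
\int\frac{\psi^2f^2}{1+r^2}\,dx\le C\,{\cal E}(f)+C\int_Kf^2dx .
\label{pre}
\end{equation}
If $H$ is not critical, Fact~2 yields (\ref{poin}) with $a=0$. If it is critical, let $a$ be the mean of $f$ over $K$ and apply (\ref{pre}) to $f-af_n$. As $n\to\infty$ the right side tends to $C{\cal E}(f)+C\int_K(f-a)^2$, which is at most $C{\cal E}(f)$ by Poincar\'e's inequality on $K$. Fatou's lemma completes the proof of (\ref{poin}).

Now let $f$ be supported in $r\le R$. Minimizing over $a$ and then using the Schwarz inequality, we find
\[
\int_{r<2R}\psi^2(f-a)^2\ge\int\psi^2f^2-\frac{\left(\int\psi^2f\right)^2}{M(2R)}
\ge\left[1-\frac{M(R)}{M(2R)}\right]\int\psi^2f^2 .
\]
By (\ref{poin}) the left side is at most $C(1+4R^2){\cal E}(f)$. Since $\lambda(R)=\inf{\cal E}(f)/\int\psi^2f^2$, the first inequality in (\ref{two}) follows.

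Put $M_j=M(2^j)$. Because $\lambda$ is nonincreasing, $\int_1^\infty R^{1+s}\lambda\,dR$ converges together with $\sum_j2^{(2+s)j}\lambda(2^j)$.

If this sum converges, then so does $\sum_j(1-M_j/M_{j+1})$. The product $\prod_j(M_j/M_{j+1})$ is then positive, so $M_j$ is bounded. A second use of the first inequality gives $\sum_j2^{sj}(M_{j+1}-M_j)<\infty$, which says that the moment is finite. The converse follows from the second inequality and $M_j\ge M_0$. This proves Theorem~1.

{\em The gap is needed.} Let $\psi=e^{-\sqrt{1+r^2}}+\sum_{j\ge1}\varphi(x-4je)$, where $e$ is a unit vector and $\varphi\ge0$ is a smooth bump supported in the unit ball. Put $V=\Delta\psi/\psi$. Cutting $\psi$ off in a shell $4j+1<r<4j+3$ shows that $\lambda(R)=O(e^{-R})$. But $\psi\notin L^2$, so zero is not an eigenvalue.

{\em Tuning.} Suppose that (\ref{gap}) holds. Choose smooth $\chi_1,\chi_2$ with $\chi_1^2+\chi_2^2=1$, where $\chi_1$ has compact support in a ball $K$ and $\chi_2$ is supported in $r>R_0$. Then
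\[
Q[\varphi]=Q[\chi_1\varphi]+Q[\chi_2\varphi]-\int\left(|\nabla\chi_1|^2+|\nabla\chi_2|^2\right)\varphi^2\ge-C\int_K\varphi^2 .
\]
A constant barrier on $K$ thus makes $H\ge0$. Let $V_c$ be bounded, of compact support, and negative on some open set. The couplings $g\ge0$ with $H+gV_c\ge0$ form a closed bounded interval. At its right end the potential is critical, since otherwise Fact~2 would allow a larger $g$.

\subsection*{B. Proof of the asymptotic formula}

Let $\psi$ be any positive solution for large $r$. Put $\sigma=e^{2\Phi}$ and $P=P_0+\partial_tF$, and write
\[
\psi=e^\Phi r^{-\nu}v,\qquad v=e^w,\qquad D=(\partial_t,\nabla_S).
\]
We first show that either $v$ grows exponentially in $t$, or (\ref{wkb}) holds.

{\em Step 1: a priori bounds.} The function $u=e^{-\Phi}\psi$ solves $\nabla\cdot(\sigma\nabla u)=\sigma r^{-2}(P-\nu^2)u$, where $P$ is bounded and $\sigma=1+O(e^{-\alpha t})$. Rescale each shell $T<t<T+1$ to unit size. The Harnack, H\"older and Caccioppoli estimates \cite{gt} then hold with constants independent of $T$. Hence $Z\equiv v/\|v\|$ lies between two positive constants, $w$ is uniformly H\"older continuous on the shells, and $\int_T^{T+1}\|Dw\|^2dt\le C$. It follows that
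\[
\epsilon(t)\equiv\delta(t)+e^{-\alpha t/2}\left(1+\|Dw\|\right)
\]
is square integrable.

For a positive function $X(t,\omega)$ with $\|X\|=1$, write $\langle f\rangle_X=\int_SfX^2d\omega$. Since $P_0$ is bounded, so is $\kappa$, and Harnack's inequality on $S$ puts $Y$ between two positive constants. Therefore
\begin{equation}
\left\langle(f-\langle f\rangle_Y)^2\right\rangle_Y\le C\left\langle|\nabla_Sf|^2\right\rangle_Y .
\label{spoin}
\end{equation}
This inequality separates $\kappa^2$ from the next eigenvalue, uniformly in $t$. First-order perturbation theory now gives $|\kappa'|+\|\partial_tY\|\le C\delta$. By elliptic regularity, $Y$ is uniformly Lipschitz in $(t,\omega)$.

{\em Step 2: an identity.} In terms of $w$ the Schr\"odinger equation reads
\[
\partial_t\left[\sigma(w_t-\nu)\right]+\nabla_S\cdot(\sigma\nabla_Sw)+\sigma|Dw|^2=\sigma P .
\]
Put $\xi=w_t+\kappa$ and $p=\xi-F+(\sigma-1)(w_t-\nu)$. Then
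\[
p_t=P_0+\kappa'-\nabla_S\cdot(\sigma\nabla_Sw)-|Dw|^2+(\sigma-1)(P-|Dw|^2).
\]
Let $X$ be $Y$ or $Z$, and put $\zeta=\ln X$ and $m_X=\langle p\rangle_X$. Then
\begin{equation}
m_X=\langle\xi\rangle_X+O(\epsilon).
\label{m}
\end{equation}
We have $m_X'=\langle p_t+2p\zeta_t\rangle_X$. Integrate by parts on $S$ and insert $w_t^2=\xi^2-2\kappa\xi+\kappa^2$. Since $\|D\zeta\|\le C(1+\|Dw\|)$, all terms containing $\sigma-1$ are $O(\epsilon^2)$. The result is
\begin{align}
m_X'={}&\kappa'+\left\langle P_0+|\nabla_S\zeta|^2-\kappa^2\right\rangle_X-\left\langle|\nabla_S(w-\zeta)|^2\right\rangle_X\nonumber\\
&+2\kappa\langle\xi\rangle_X-\langle\xi^2\rangle_X+2\langle(\xi-F)\zeta_t\rangle_X+O(\epsilon^2).
\label{id}
\end{align}
The first bracket vanishes for $X=Y$. It is nonnegative for $X=Z$ by the variational principle. Equations (\ref{m}) and (\ref{id}) also show that $\int_T^{T+1}(|m_X|+|m_X'|)\,dt\le C$, so $m_X$ is bounded.

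{\em Step 3: the geometric mean.} Define
\[
h=w-\ln Y+\int^t\kappa+\tfrac12\ln\kappa,\qquad G=\langle h\rangle_Y,\qquad
{\cal D}^2=\left\langle\xi^2+|\nabla_Sh|^2\right\rangle_Y .
\]
Formula (\ref{wkb}) states that $h$ tends to a constant. For $X=Y$ the identity (\ref{id}) becomes
\begin{equation}
m_Y'=\kappa'+2\kappa\langle\xi\rangle_Y-{\cal D}^2+O(\epsilon{\cal D}+\epsilon^2).
\label{mY}
\end{equation}
Since $\langle\partial_t\ln Y\rangle_Y=0$, we have
\[
G'=\langle\xi\rangle_Y+\frac{\kappa'}{2\kappa}+2\left\langle(h-G)\,\partial_t\ln Y\right\rangle_Y .
\]
The last term is $O(\epsilon{\cal D})$ by (\ref{spoin}). Together with $|m_Y|\le{\cal D}+C\epsilon$ this gives
\begin{equation}
\left(G-\frac{m_Y}{2\kappa}\right)'=\frac{{\cal D}^2}{2\kappa}+O(\epsilon{\cal D}+\epsilon^2).
\label{geo}
\end{equation}

{\em Step 4: the quadratic mean.} This step follows Carleman's idea of deriving a differential inequality for $\|v\|$ \cite{carleman}. Put $\bar\xi=\langle\xi\rangle_Z$. Then $|\bar\xi|\le C{\cal D}$ and $(\ln\|v\|)'=\bar\xi-\kappa$. For $X=Z$ we have $\nabla_S\zeta=\nabla_Sw$ and $\zeta_t=\xi-\bar\xi$, and so
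\[
-\langle\xi^2\rangle_Z+2\langle(\xi-F)\zeta_t\rangle_Z=-\bar\xi^{\,2}+\langle(\zeta_t-F)^2\rangle_Z-\langle F^2\rangle_Z .
\]
Thus (\ref{id}) yields
\begin{equation}
m_Z'\ge\kappa'+2\kappa\bar\xi-\bar\xi^{\,2}-C\epsilon^2 .
\label{mZ}
\end{equation}

Let $n=m_Z-\kappa$, so that $n=(\ln\|v\|)'+O(\epsilon)$. By (\ref{mZ}), $n'\ge\kappa_0^2-2n^2-C_1\epsilon^2$ for some constant $C_1$. Put $\tilde n=n-C_1\int_t^\infty\epsilon^2$. For large $t$ we have $0\le n-\tilde n\le\kappa_0/4$, and hence $\tilde n'\ge\kappa_0^2/2$ whenever $|\tilde n|\le\kappa_0/4$. So $\tilde n$ can cross this band only upwards, and it cannot stay inside. Two cases remain.

In the first case $\tilde n\ge\kappa_0/4$ for all large $t$. Since $\int^t\epsilon=O(\sqrt t)$, we obtain
\begin{equation}
v\ge c\,e^{\kappa_0t/8}.
\label{grow}
\end{equation}

In the second case $\tilde n\le-\kappa_0/4$ for all large $t$. Then $n\le0$, that is, $\tau\equiv m_Z/2\kappa\le1/2$. Put $N=\ln\|v\|+\int^t\kappa+\frac12\ln\kappa$, so that $N'=\bar\xi+\kappa'/2\kappa$. Inequality (\ref{mZ}) gives
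\[
\tau'\ge N'-\frac{\bar\xi^{\,2}}{2\kappa}-\frac{\tau\kappa'}{\kappa}-C\epsilon^2 .
\]
With (\ref{m}) it follows that
\[
(1-\tau)N'-\tau'\le\frac{\bar\xi(\bar\xi-m_Z)+\tau\kappa'}{2\kappa}+C\epsilon^2\le C(\epsilon{\cal D}+\epsilon^2).
\]
Dividing by $1-\tau\ge1/2$, we arrive at
\begin{equation}
\left[N+\ln(1-\tau)\right]'\le C(\epsilon{\cal D}+\epsilon^2).
\label{quad}
\end{equation}

{\em Step 5: the two means are trapped.} We continue with the second case. Jensen's inequality gives $e^{2G}\le\langle e^{2h}\rangle_Y=e^{2N}$, so $G\le N$. Integrate (\ref{geo}) and (\ref{quad}) up to $T$. Since $m_Y$ and $\ln(1-\tau)$ are bounded,
\[
c\int^T{\cal D}^2dt\le C+C\int^T(\epsilon{\cal D}+\epsilon^2)\,dt .
\]
Hence ${\cal D}$ is square integrable, and by (\ref{geo}) the function $G-m_Y/2\kappa$ has a finite limit.

Moreover, $m_Y$ is square integrable, and $\int_T^{T+1}|m_Y'|\,dt\to0$ by (\ref{mY}). Thus $m_Y\to0$, and $G$ converges. By (\ref{spoin}), $\int_T^{T+1}\|h-G\|^2dt\to0$. Since $h$ is uniformly H\"older continuous, it tends to $\lim G$ uniformly in $\omega$. As $\Phi\to0$, this is (\ref{wkb}).

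{\em Step 6: a critical state does not grow.} Suppose that $\psi$ is a positive solution on $\mathbb R^d$ obeying (\ref{grow}). Then $\psi^2r^{d-1}\ge c\,r^{1+\kappa_0/4}$ for large $r$. For compactly supported $f$ and large $R$, the Schwarz inequality along each ray gives
\[
\int_Sf(R\omega)^2d\omega\le C\,{\cal E}(f)\int_R^\infty r^{-1-\kappa_0/4}dr .
\]
Integrated over a shell, this rules out the sequence $f_n$ of Fact~2. A critical potential therefore has the ground state (\ref{wkb}). The criterion (\ref{crit}) follows because $dx=r^d\,dt\,d\omega$ and $d-2\nu=2$.

{\em Step 7: the gap and the exterior solution.} Let $\varphi=e^\Phi r^{-\nu}v$, where now $v$ is any function of compact support in $t>T$. Then
\[
Q[\varphi]=\int\sigma\left[(v_t-\nu v)^2+|\nabla_Sv|^2+(P-\nu^2)v^2\right]dt\,d\omega .
\]
Replacing $\sigma$ by one costs $O(e^{-\alpha T})\|v\|_{H^1}^2$, with the norm taken on the cylinder. What remains is
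\[
\int\left[v_t^2+|\nabla_Sv|^2+P_0v^2-2Fvv_t\right]dt\,d\omega .
\]
By (iii) and the boundedness of $P_0$, the first three terms contribute at least $c\|v\|^2_{H^1}$.

The function $\|F\|$ is Lipschitz and square integrable, so it tends to zero. Since $F$ is bounded, its norm in $L^{d+1}(S)$ tends to zero too. By the H\"older and Sobolev inequalities on $S$, the last term is $o(1)\|v\|^2_{H^1}$ as $T\to\infty$. Hence $Q[\varphi]\ge c\|v\|^2_{H^1}$ for large $T$. This implies (\ref{gap}) and completes the proof of Theorem~2.

The same coercivity and the Lax--Milgram lemma give a solution $v\in H^1$ on $t>T$ with $v=1$ at $t=T$. Testing the equation with its negative part shows that $v\ge0$, and Harnack's inequality gives $v>0$. Being square integrable, $v$ cannot obey (\ref{grow}), so (\ref{wkb}) holds. This provides the function $\tilde\psi$ of Sec.~5.

{\em Derivation of (\ref{qcrit}).} Here $\Phi=0$ and $P=1+q$. Take
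\[
P_0=1+q_1,\qquad q_1=\int_t^{t+1}q\,dt',\qquad F=-\int_t^{t+1}(t+1-t')\,q\,dt' .
\]
Conditions (i) and (ii) hold, and $\|q_1\|\to0$. Integrating the eigenvalue equation over $S$ gives $\kappa^2-1=\int q_1Y/\int Y$. The same equation then gives $\|\Delta_SY\|\le C\|q_1\|$, so $Y$ differs from its mean by $O(\|q_1\|)$ in norm. Thus $\kappa^2=1+\bar q_1+O(\|q_1\|^2)$, condition (iii) holds, and $2\int^t\kappa=2t+\int^t\bar q+O(1)$. This proves (\ref{qcrit}). Starting instead from $P=(1+s/2)^2+q$ gives the criterion for the $s$-th moment, with $\bar q$ replaced by $\bar q/(1+s/2)$.

{\em The exponent two is optimal.} Let $\psi$ be smooth and positive, with $\psi=r^{-\nu}e^{-t+f}$ and $f=2t^{-1/2}\cos t$ for large $r$. The potential $V=\Delta\psi/\psi$ is critical by (\ref{cut}), and $\psi\notin L^2$. With $\Phi=0$ we find
\[
P=1+f''-2f'+f'^2=1+\frac2t+\partial_tF,\qquad F=O(t^{-1/2}).
\]
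So $\delta^p$ is integrable for all $p>2$. But $\kappa=1+1/t+O(t^{-2})$, and the integral (\ref{crit}) with $s=0$ converges.

\subsection*{C. The effective potential of the accordion}

The eigenvalue $\eta$ is simple, so $\eta$ and $\phi$ are smooth in $\mu$, and $\phi=1$ at $\mu=0$. Let $a_j$ and $b_j$ be the periodic solutions, orthogonal to $\phi$, of
\[
(L_\mu-\eta)a_j=2\partial_\mu\partial_j\phi+B_j\phi,\qquad(L_\mu-\eta)b_j=\partial_j\phi .
\]
They exist because both right sides are orthogonal to $\phi$. They are smooth in $(\mu,\theta)$, and $b_j=0$ at $\mu=0$.

For a function $f(x,\theta)$ evaluated at $\theta=\theta(x)$, the chain rule gives
\[
\Delta=k^2\sum_{i,j}g_{ij}\partial_i\partial_j+{\cal T}+\Delta_x,\qquad
{\cal T}=\sum_j\left(2\nabla\theta_j\cdot\nabla_x+\Delta\theta_j\right)\partial_j .
\]
We use the classes ${\cal S}^a$ for the dependence on $x$, uniformly in $\theta$ and for all $\theta$-derivatives. Then ${\cal T}$ maps ${\cal S}^a$ to ${\cal S}^{a+\beta-2}$, and $\Delta_x$ maps ${\cal S}^a$ to ${\cal S}^{a-2}$. Put
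\[
f_0=\phi(\mu(x),\theta),\qquad
f_1=k^{-2}\sum_j\left[(\nabla\theta_j\cdot\nabla\mu)\,a_j+(\Delta\theta_j)\,b_j\right],
\]
and let ${\cal B}$ be the last term of (\ref{veff}). By (\ref{symb}) we have $f_0-1\in{\cal S}^{-\alpha}$, $f_1\in{\cal S}^{-\alpha-\beta}$ and ${\cal B}\in{\cal S}^{\beta-2-\alpha}$.

By construction, $(L_\mu-\eta)f_0=0$ and $k^2(L_\mu-\eta)f_1=({\cal T}+{\cal B})f_0$. Therefore
\[
(-\Delta+V-V_{\rm eff})(f_0+f_1)=-({\cal T}+{\cal B})f_1-\Delta_x(f_0+f_1)=O(r^{-2-\alpha}).
\]
Choose $e^\Phi=f_0+f_1=1+O(r^{-\alpha})$ for large $r$. Since $\Delta\Phi+|\nabla\Phi|^2=e^{-\Phi}\Delta e^\Phi$, the first claim of Theorem~3 follows.

After multiplication by $r^2$ the remainder is $O(e^{-\alpha t})$. It is thus the $t$-derivative of a function of the same order, which we add to $F$. This proves the second claim. The power-law remainders in the examples of Sec.~4 are absorbed in the same way.

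It remains to compute $B$ for the ratchet. Write $\phi=1+\mu\phi_1+\mu^2\phi_2+O(\mu^3)$, where $\phi_1''=\Gamma$ and $\phi_2''=\Gamma\phi_1-\overline{\Gamma\phi_1}$. An integration by parts gives $B=2\mu^2\,\overline{\phi_2\phi_1'}+O(\mu^3)$. For $\Gamma_+$ we find
\begin{align*}
\phi_1&=-\cos\theta-\tfrac14\sin2\theta,\\
\phi_2&=\tfrac58\sin\theta+\tfrac18\cos2\theta+\tfrac5{72}\sin3\theta-\tfrac1{128}\cos4\theta+{\rm const}.
\end{align*}
Hence $\overline{\phi_2\phi_1'}=\frac5{16}-\frac1{32}=\frac9{32}$. The reflection $\theta\to-\theta$ turns $\Gamma_+$ into $\Gamma_-$, preserves $\eta$, and reverses the sign of $B$.

\subsection*{D. Comparison and averaging}

For part (a) of Theorem~4, note that $\tilde\psi$ is a supersolution of $H$ for large $r$. Fix a large $R$, and choose $c$ with $c\psi<\tilde\psi$ at $r=R$. The function equal to $c\psi$ for $r\le R$ and to $\min(c\psi,\tilde\psi)$ for $r>R$ is a positive supersolution on $\mathbb R^d$. By Fact~2 it equals $c\psi$ everywhere, so $c\psi\le\tilde\psi$ for $r>R$.

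For part (b), put $\psi_\rho=\exp(\rho*\ln\psi)$. Convolve the equation $\Delta\ln\psi+|\nabla\ln\psi|^2=V$ with $\rho$. Jensen's inequality gives $\Delta\psi_\rho/\psi_\rho\le\rho*V\le\tilde V$ for large $r$.

Fix $R$ so large that this inequality and the Hardy gap of $\tilde V$ hold beyond it. Choose $c$ with $c\tilde\psi<\psi_\rho$ at $r=R$. Let $f$ be the positive part of $c\tilde\psi-\psi_\rho$ for $r>R$, and zero otherwise. Test the inequality $(-\Delta+\tilde V)(c\tilde\psi-\psi_\rho)\le0$ with $\chi_L^2f$. Denoting the energy of $\tilde V$ by $\tilde Q$, we obtain
\[
\gamma\int\frac{\chi_L^2f^2}{r^2}\le\tilde Q[\chi_Lf]\le\int f^2|\nabla\chi_L|^2\le\frac{c^2}{L^2}\int_{L<r<2L}\tilde\psi^2 .
\]
By (\ref{wkb}) the right side tends to zero as $L\to\infty$. Hence $f=0$ and $\psi_\rho\ge c\tilde\psi$. Jensen's inequality gives $\rho*\psi^2\ge\psi_\rho^2$, and the statement about moments follows because $\rho$ has compact support. This proves Theorem~4.

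Finally we exhibit the averages used in Sec.~5. For $V=\mu(x)\cos kz$, average over two points half a wavelength apart along $z$. This replaces $\mu$ by half of a difference of its values. After $n$ repetitions the envelope is bounded by a constant times the local maximum of $|\partial_z^n\mu|$.

For a radial $V$ in three dimensions, the average over a sphere of radius $\pi/k$ acts on $rV$ as the running mean over one period. Since $e^{ikr}$ has mean zero, an integration by parts replaces the envelope of $e^{ikr}$ by the convolution of its derivative with a bounded kernel of compact support. After $n$ repetitions, $r|\rho*V|$ is bounded by a constant times the local maximum of $|\partial_r^n(r\mu)|$. In both cases $\rho*V=O(r^{-3})$.

\end{document}
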